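# Probing topological entanglement in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological entanglement of a two-dimensional system across a distance $d$ can be concentrated in two small regions by adiabatically trivializing a ring that passes through them. The known argument for a polynomial runtime relies on a continuous phase transition, and the outcome away from solvable points has not been derived from the dynamics. We address both problems by switching on the same local fields one edge at a time. For every Levin-Wen string-net model with an arbitrary, unknown, weak local perturbation, we prove that the gap stays of order one and that a time $O(d\log^{1+\nu}d)$ suffices for any $\nu>0$. This is optimal up to the logarithm. The two regions end in a state of universal form, which determines the topological entanglement entropy of abelian and non-abelian phases to any fixed accuracy. Neither the size of the regions nor the number of runs depends on $d$.

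*Introduction.—* Topologically ordered ground states carry a universal amount of long-range entanglement, the topological entanglement entropy $S_{\rm topo}=\log D$, where $D$ is the total quantum dimension [1,2]. Its standard definitions involve regions as large as the scale $d$ under test, whose entropies are in general exponentially expensive to measure. Ott *et al.* [3] proposed a way around this. A field slowly empties a ring of diameter $d$, except for two openings, and one measures the mutual information between the openings.

That proposal leaves three questions open. First, the field is ramped uniformly, so the ring crosses a phase transition. The runtime found numerically for the toric code grows as $d^2$, and the general argument for a polynomial runtime needs the transition to be continuous. In a chain of string-net plaquettes [4] it is first order once $D>4$ [5], as for $\mathbf Z_5$ or $S_3$. Second, away from the fixed point the final state was modelled by a tensor-network ansatz. Third, in the non-abelian case the mutual information was computed for a small fixed-point system. Its universality was conjectured, and it differs from $S_{\rm topo}$.

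In this Letter we settle these questions for all weakly perturbed string-net models by changing the order in which the fields are turned on. We prove a nearly linear runtime for every $D$, derive the final state from the Schrödinger equation, establish the conjectured mutual information, and recover $S_{\rm topo}$ itself from the same data.

Several ingredients have precedents. Moving fronts speed up ramps in the Ising chain [6], and smooth sequential ramps prepare unique gapped ground states efficiently [7]. Holes in the surface code can be grown at constant gap by switching stabilizers [8], and sequential circuits move string-net boundaries [9]. Mutual information between distant regions encodes quantum dimensions at fixed points [10] and is invariant under shallow circuits [11]. What we add is rigorous control of the dynamics under an unknown perturbation, using only on-site fields. The standard stability theorems [12] do not directly provide this, because they require a large code distance. Our holes start at size one and end one edge apart.

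*Protocol.—* The idea is easiest to see for the toric code on the honeycomb lattice, where each edge is empty or occupied by a string. We measure distances in steps between adjacent plaquettes. The sample consists of the plaquettes within distance $L$ of a central one, and edges leaving it are frozen in the empty state. The Hamiltonian is

$$H(t)=H_{\rm SN}+V+\sum_e h_e(t)(1-n_e),\qquad H_{\rm SN}=\sum_v(1-A_v)+\sum_p(1-B_p).\tag{1}$$

Here $A_v$ enforces the branching rule at vertex $v$, $B_p$ projects onto zero flux through plaquette $p$, and $n_e$ projects edge $e$ onto the empty state. The static perturbation $V=\sum_xV_x$ is unknown. We assume only that $V_x$ acts within a fixed distance $r_0$ of plaquette $x$ and that $\|V_x\|\le\epsilon$. The system starts in the ground state of $H_{\rm SN}+V$.

The plaquettes at distance $R=d/2\le L/2$ from the center form a hexagonal ring $p_0,\dots,p_{2M-1}$ with $M=3R$. We place $p_0$ in the middle of a side and call $e_j$ the edge between $p_{j-1}$ and $p_j$, with indices modulo $2M$. The antipodal edges $e_0$ and $e_M$ are the openings. They are oriented inwards and outwards, respectively, and never receive a field.

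The protocol has steps $k=1,\dots,M-1$, each of duration $\tau$. In step $k$ the fields on $e_k$ and $e_{M+k}$ rise from $0$ to a constant $h$, and they keep this value afterwards. They follow $h\theta(s)$, where $s$ is the elapsed fraction of the step and

$$\theta(0)=0,\quad\theta(1)=1,\quad\theta'(s)\propto e^{-[s(1-s)]^{-\alpha/(1-\alpha)}},\tag{2}$$

for a fixed $0<\alpha<1$. Two empty slits thus grow around the ring until only the openings separate them. At time $T=(M-1)\tau$ we measure the regions $\mathrm C_1$ and $\mathrm C_2$, the balls of radius $\ell$ around $p_0$ and $p_M$.

At the tip of a slit, a single edge projector competes with a single plaquette projector. This is a two-level avoided crossing whose gap does not depend on the length of the slit. At the end, a string that enters the ring through one opening must leave through the other, so the openings are correlated.

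*String-net models.—* The same schedule applies to any unitary fusion category [4,13]. Edges now carry labels $a$ with dimensions $d_a\ge d_0=1$, where $0$ is the empty label, and vertex qudits record fusion multiplicities. We write $B_p=\sum_s(d_s/D)B_p^s$, where $B_p^s$ inserts a loop of type $s$, and

$$D=\sum_ad_a^2\ge2,\qquad q_a=d_a^2/D .\tag{3}$$

**Theorem.** *Fix the category, $r_0$ and $\alpha$. There is an $h_0$ such that for each $h\ge h_0$ there are constants $\epsilon_0,c,C>0$ with the following property. Let $\epsilon\le\epsilon_0$, $C\le\tau\le cR$ and $1\le\ell\le cR$, and put $\eta=CRe^{-c\tau^\alpha}$.*

*(i) During the first step the ground state is unique, with gap at least $c$. From then on, a fixed number of lowest levels is separated from the rest of the spectrum by at least $1/(2D)$.*

*(ii) There are states $\sigma_a^{(i)}$ on $\mathrm C_i$ such that the final state obeys*

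$$\Big\|\rho_{\mathrm C_1\mathrm C_2}-\sum_aq_a\,\sigma_a^{(1)}\otimes\sigma_a^{(2)}\Big\|_1\le\eta.\tag{4}$$

*On each $\mathrm C_i$ there is a measurement $\{E_a^{(i)}\}$ with $\operatorname{tr}E_a^{(i)}\sigma_a^{(i)}\ge1-Ce^{-c\ell^\alpha}$ for all $a$.*

*(iii) Measuring only the labels of $e_0$ and $e_M$ gives $(a,b)$ with probability $q_a\delta_{ab}$, up to an error $\eta+C'(\epsilon+1/h)$, where $C'$ does not depend on $h$.*

The proof is in the Supplemental Material (SM). Its main difficulty is that the perturbation can split the low-lying levels by an amount that does not vanish with $d$, so adiabaticity alone does not fix the final state. Two different protections take over from each other. While the slits are short, they are far apart and no local process can exchange flux between them. Once they are long, the label $a$ can be read at either of two distant gaps in the ring, so no local process can change it. The remaining splitting affects only relative phases between labels, and these drop out of Eq. (4).

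*Extracting the topological entropy.—* For a target accuracy $\delta$ and all sufficiently large $d$, the theorem allows

$$T=O\big(d\log^{1/\alpha}(d/\delta)\big),\qquad\ell=O\big(\log^{1/\alpha}(1/\delta)\big).\tag{5}$$

The mutual information is then within $\delta$ of

$$-\sum_aq_a\log q_a=\log D-2\sum_aq_a\log d_a .\tag{6}$$

This is the value anticipated in Ref. [3]. It equals $S_{\rm topo}$ only when all $d_a=1$.

Equation (4) contains more information. Consider two yes/no tests, one on each region, that almost always agree. Such tests can only be asking whether $a$ belongs to some set of labels. The smallest nonzero probability of "yes" is therefore $q_0=1/D$, and

$$S_{\rm topo}=-\log\min_aq_a .\tag{7}$$

In the SM we turn this into a stable estimator that needs no knowledge of $V$, of the states $\sigma_a^{(i)}$, or of the fusion rules. Tomography of the two regions takes $e^{O(\ell^2)}/\delta^2$ runs, independently of $d$. If an error of order $\epsilon+1/h$ in $1/D$ is acceptable, part (iii) reduces the readout to single edges.

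*Detecting the length scale of topological entropy.—* The sequential ramp remains sensitive to anyons enclosed by the ring. Take $\mathbf Z_N$ with $V=0$ and static vertex charges away from the ring, with total charge $m$ inside. They can be created by strings that cross the ring only at $e_0$. Apart from conserved terms at their ends, these strings commute with $H(t)$, so they simply shift the final label of $e_0$ by $m$. If $m$ is random with Shannon entropy $S_m$, the mutual information of the two labels is $\log N-S_m$, up to the errors implied by (iii). The signal disappears at the scale where the enclosed charge becomes uniformly distributed.

*Discussion.—* The runtime (5) is optimal up to its logarithm. Consider any evolution of the same initial state under finite-range interactions of bounded strength and arbitrary on-site fields. There is a $c'>0$ such that, for $T\le c'd$ and fixed $\ell$, the mutual information tends to zero as $d\to\infty$. This follows from the light-cone argument of Ref. [14], see SM. The bound concerns protocols that concentrate the correlation in two regions. It does not restrict methods that combine measurements from the whole sample.

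The theorem covers a neighborhood of each fixed point whose size is independent of $d$ and $L$. We have not estimated $\epsilon_0$ or $h_0$ numerically, and we make no claim up to the phase boundary. We also assume a closed system.

*Generalizations & Outlook.—* With three openings the labels should sample the fusion rules, and it would be useful to extend the proof to that geometry. Other open problems are the removal of the logarithm in $T$, the effect of noise during the ramp, and chiral phases, where a slit has gapless edges.

---

# Supplemental Material

We give (A) the algebra of string-nets with slits, (B) the proof of the gap, (C) the analysis of the time evolution, and (D) the readout and the lower bound. Throughout, $R$ is large. The positive constants $C,c$ may change from line to line but do not depend on $R,L,\tau,\ell$ or $V$.

## A. String-nets with slits

### Local relations

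Let $b(x,r)$ be the ball of plaquettes of radius $r$ around $x$. An operator is supported in a set of plaquettes if it acts only on their edges and vertices. Let $n_e^a$ project onto label $a$, so that $n_e=n_e^0$, and put $A_p=\prod_{v\in p}A_v$. We use the following standard properties [4,13].

- The $A_v$ and $B_p=B_pA_p$ are commuting projectors. $B_p$ changes only the edges and vertices of $p$, and depends also on the labels of the six adjacent edges.
- $n_e^a$ commutes with every $A_v$, and with $B_p$ unless $e$ borders $p$.
- If one edge at $v$ is empty, $A_v$ forces the other two to continue a single string and fixes the vertex qudit.
- Strings can be slid across a flux-free plaquette. Thus $B_p$ and $B_pn_e$ have the same range for every edge $e$ of $p$.

The operator $B_p^s$ turns an empty edge of $p$ into one with label $s$, and $(B_p^s)^\dagger B_p^s=\sum_tN_{\bar ss}^tB_p^t$, where $N$ denotes fusion multiplicities. Hence $n_eB_pn_e^aB_pn_e=(d_a/D)^2n_eA_p$. With the last property above, this gives

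$$n_eB_pn_e=n_eA_p/D,\qquad B_pn_e^aB_p=q_aB_p .\tag{S1}$$

For $a=0$ these are the known Temperley-Lieb relations [5].

Let $\mathcal T$ be a rooted forest in the dual lattice. Each non-root plaquette $p$ shares an edge $e(p)$ with its parent. Let $B_{\mathcal T}$ and $n_{\mathcal T}$ be the products of $B_p$ and of $n_{e(p)}$ over the $|\mathcal T|$ non-root plaquettes. Removing leaves one at a time with Eq. (S1) gives

$$B_{\mathcal T}\prod_pn_{e(p)}^{a_p}\,B_{\mathcal T}=\Big(\prod_pq_{a_p}\Big)B_{\mathcal T}.\tag{S2}$$

### Local indistinguishability

After step $k$ we call the edges $e_1,\dots,e_k$ and $e_{M+1},\dots,e_{M+k}$ *pinned*, as well as all edges outside the sample. A plaquette is *inactive* if it borders a pinned edge, and *active* otherwise. Let $P_k$ be the product of all $A_v$, of $n_e$ on pinned edges, and of $B_p$ on active plaquettes. These factors commute.

For a ball $X$, let $P_X$ be the product of the factors belonging to plaquettes of $X$, and $B_X$ the product of the plaquette factors among them. The *interior* of $X$ consists of the edges and vertices all of whose plaquettes lie in $X$. We call $X$ *connected* if its inactive plaquettes, if any, are joined by pinned edges within $X$. We call it *good* if, in addition, they reach its outer layer or are absent.

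Every ball of radius at most $L/10$ that avoids the slits is good. Indeed, it crosses at most two adjacent sides of the sample, and if it crosses two, one of its corners lies beyond both.

**Lemma 1.** *Let $X=b(x,r+3)$ and let $O$ be supported in $b(x,r)$.*

*(a) If $X$ is good, then $P_XOP_X\propto P_X$.*

*(b) If $k=M-1$, $x=p_0$ and $r\le R/4$, then $P_Xn_{e_0}^aOn_{e_0}^aP_X\propto P_Xn_{e_0}^a$. The same holds at $e_M$.*

*(c) $n_{e_0}^aP_{M-1}=n_{e_M}^aP_{M-1}$.*

For balls in the bulk, (a) is known [15].

*Proof.* We need three observations.

*Pruning.* Suppose a state obeys the vertex constraints and is empty on the edges crossed by a spanning tree of $X$. The other interior edges contain no cycle and no path between two boundary points, since either would cut the spanning tree. Removing leaves with the vertex constraints shows that the whole interior is in the empty state $|0\rangle$.

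*Emptying.* Let $X$ be connected and $\psi=P_X\psi$. Choose a forest that covers $X$ and is rooted at the inactive plaquettes, or at $x$ if there are none. Equation (S2) and pruning give

$$\psi=B_X\phi,\qquad\phi=D^{|\mathcal T|}n_{\mathcal T}\psi=|0\rangle\otimes\phi',\tag{S3}$$

where $\phi'$ lives outside the interior.

*Uniqueness.* Let $X$ be good and put $X'=b(x,r+2)$. Let $\chi$ be a state of the interior that obeys the vertex and pinning constraints and the plaquette constraints of $X'$. Suppose it is empty on the edges between plaquettes of the outer layer. Take a covering forest rooted at the outer layer and at the inactive plaquettes. The empty edges of $n_{\mathcal T}\chi$ then span $X$, so $\chi\propto B_{X'}|0\rangle$.

For (a), the plaquette projectors of the outer layer commute with $O$. Therefore

$$P_XO\psi=P_XOB_{X'}\phi=P_X(\chi\otimes\phi'),$$

where $\chi$ is $OB_{X'}|0\rangle$ projected onto the constraints just listed. By uniqueness, $\chi=c(O)B_{X'}|0\rangle$ with $c(O)$ independent of $\psi$. Hence $P_XO\psi=c(O)\psi$.

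For (b), cut $X$ into two connected halves, each containing the piece of one slit, along a path $\gamma$ of edges that passes through $e_0$ and crosses the outer layer twice. Choose the forests within the halves. Pruning in each half empties everything except $\gamma$, and the vertex constraints propagate the label $a$ along $\gamma$. Emptying and uniqueness thus hold with $|0\rangle$ replaced by this single-string state, and the proof of (a) applies.

For (c), cut the disk bounded by the ring in the same way, along a path from $e_0$ to $e_M$. The two openings carry the same label in $\phi$, and $B_X$ does not change either label. ∎

Applying Eq. (S3) to a ball containing the sample shows that $P_0=|\Omega\rangle\langle\Omega|$ has rank one. We also use that

$$P_kO_1O_2P_k=P_kO_1P_kO_2P_k\tag{S4}$$

whenever no factor of $P_k$ meets the supports of both $O_1$ and $O_2$. This holds because each factor of the middle projector can be moved to one of the ends.

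### Conserved quantities

Put $F_k=\prod_{j=1}^kn_{e_j}n_{e_{M+j}}$ and $\Omega_k=D^kF_k\Omega$. By Eq. (S2), $\Omega_k$ is a unit vector, and it lies in the range of $P_k$. For $k\ge1$, Eq. (S1) shows that

$$J_k=D\,n_{e_{k+1}}n_{e_{M+k+1}}P_k$$

satisfies $J_k^\dagger J_k=P_k$ and $J_kJ_k^\dagger=P_{k+1}$. Also $J_k\Omega_k=\Omega_{k+1}$. Pulling the final label back with these maps defines the projectors

$$Q_a^k=D^{2(M-1-k)}P_kF_{M-1}n_{e_M}^aP_k .\tag{S5}$$

They obey $\sum_aQ_a^k=P_k$ and $Q_a^{k+1}J_k=J_kQ_a^k$.

**Lemma 2.** *Let $k_*=\lfloor R/4\rfloor$. The following hold for a sufficiently small constant $\beta>0$.*

*(a) For $1\le k\le k_*$, the vector $P_kO\Omega$ is a multiple of $\Omega_k$ for every $O$ supported in $b(p_0,R/2)\cup b(p_M,R/2)$.*

*(b) For $k\ge k_*$, $P_kOP_k$ commutes with $Q_a^k$ if $O$ is supported in one ball of radius $\beta R$, in two such balls centered at antipodal plaquettes of the ring, or at distance at least three from the ring.*

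*(c) $\langle\Omega_k|Q_a^k|\Omega_k\rangle=q_a$.*

*Proof.* (a) Enlarge both balls by three layers. Each contains one whole slit and no other inactive plaquette, so each is connected. Any $\psi=P_k\psi$ can therefore be emptied in both balls, as in Eq. (S3).

In $\langle\Omega|O|\psi\rangle$, the outer-layer projectors pass through $O$ and are absorbed by $\Omega$. Moreover, $\Omega$ obeys the constraints of the model *without* slits, for which both balls are good. Uniqueness in that model gives

$$\langle\Omega|O|\psi\rangle=c(O)\langle\Omega|\phi\rangle,$$

with $c(O)$ independent of $\psi$. This follows first for products over the two balls, and then for all $O$ by linearity. The choice $O=F_k$ shows that $\langle\Omega|\phi\rangle$ is a fixed multiple of $\langle\Omega_k|\psi\rangle$. Hence $P_kO^\dagger\Omega$ is a multiple of $\Omega_k$.

(b) Use Eq. (S2) to remove from Eq. (S5) the edges $e_{M+k+1},\dots,e_{2M-1}$. This gives $Q_a^k=\hat QP_k$ with

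$$\hat Q=D^{M-1-k}\,\mathcal B\,n_{e_M}^a\prod_{j=k+1}^{M-1}n_{e_j}\,\mathcal B,\qquad\mathcal B=\prod_{j=k+1}^{M-1}B_{p_j}.$$

The operator $\hat Q$ commutes with $P_k$ and is supported within distance one of the arc $p_k,\dots,p_M$. By Lemma 1(c), we may use $e_0$ instead of $e_M$, which gives a second representative on the antipodal arc. For $k\ge k_*$ the two arcs are at least $cR$ apart. An operator in one small ball, or away from the ring, therefore commutes with at least one representative. The case of two balls follows from Eq. (S4) and linearity.

(c) The expectation value equals $D^{2(M-1)}\langle\Omega|F_{M-1}n_{e_M}^a|\Omega\rangle$. Apply Eq. (S2) to the path through $e_1,\dots,e_{2M-1}$ rooted at $p_0$. ∎

## B. The gap

### Locality bounds

We write $f(r)$ for any function of the form $Ce^{-cr^\alpha}$. An operator is *quasi-local at $x$ with strength $\kappa$* if its norm is at most $C\kappa$ and, for each $r$, it lies within $\kappa f(r)$ of an operator supported in $b(x,r)$.

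We use two Lieb-Robinson estimates [16]. Both bound the change in an evolved operator $O$, initially supported on a set $Z$, when the generator is restricted to the $r$-neighborhood of $Z$.

**(L1)** For bounded finite-range interactions and arbitrary on-site terms, the change after time $t$ is at most $C|Z|\|O\|e^{v|t|-r}$. The constants $C$ and $v$ do not depend on the on-site terms.

**(L2)** For a sum of quasi-local terms of bounded strength, one per plaquette, acting for at most unit time, the change is at most $|Z|\|O\|f(r)$.

### Reference Hamiltonians

Consider a step $k+1\ge2$, and let $u\in[0,h]$ be the field on the two edges being ramped. For $u\ge h/2$ we count these edges as pinned. For $u\le h/2$ we do not, and we combine each with the plaquette ahead of it into a *tip term* $u(1-n)+1-B$.

By Eq. (S1), each vector $\psi$ in the range of $B$ spans, with $n\psi$, a two-dimensional invariant block. The tip term is the same matrix in all these blocks. The direction $n\psi$ has energy $1-1/D$, and the direction orthogonal to $\psi$ has energy at least $1$. Outside the blocks $B=0$, so the energy is again at least $1$. The tip term therefore has gap at least $1/D$. Its ground projector is continuous in $u$, equals $B$ at $u=0$, and commutes with the other factors of $P_k$.

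For an inactive ring plaquette, let $\Pi$ be the product of $n_e$ over its pinned edges and $\bar\Pi=1-\Pi$. By Eq. (S1),

$$1-B_p=1-\tfrac1D+\Big[\tfrac1D\Pi(1-A_p)+\bar\Pi\big(\tfrac1D-B_p\big)\bar\Pi\Big]-v_p,\tag{S6}$$

where $v_p=\bar\Pi B_p\Pi+\text{h.c.}$ The bracket is bounded below by $-\bar\Pi$. Dropping constants, we write

$$H=H^{\rm ref}+V',\qquad V'=V-\sum_pv_p .$$

Let $\{\pi_j\}$ be the commuting family of vertex, pinned-edge and active-plaquette projectors, with the tip ground projectors replacing the corresponding $B_p$. Let $P=\prod_j\pi_j$. Each pinned edge has field at least $h/2$ and borders two plaquettes. For $h\ge6$, and with the tip ground energies subtracted, it follows that

$$H^{\rm ref}P=0,\qquad H^{\rm ref}\ge g\sum_j(1-\pi_j),\tag{S7}$$

with $g=1/D$. The rank of $P$ is the same in both descriptions and in all these steps, by continuity and the maps $J_k$.

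The terms $v_p$ are not small, but they are off-resonant. Let $H_{\rm f}=\sum_eh_e(1-n_e)$. Split $\bar\Pi B_p\Pi$ according to the initial and final values of $n_e$ on the two ring edges of $p$. Each piece raises $H_{\rm f}$ by a definite amount of at least $h/2$. Dividing the pieces by these amounts gives

$$v_p=i[H_{\rm f},s_p],\qquad\|s_p\|\le C/h,\tag{S8}$$

with $s_p$ local. This is the usual Schrieffer-Wolff construction.

In the first step no ring edge is pinned and $V'=V$. The tip term is now $u(1-n)+2-B-B'$, and contains both plaquettes adjacent to the edge. Put $y=8u/D$. The blocks generated by the range of $BB'$ have eigenvalues

$$\tfrac12\Big[u+2\pm\sqrt{(u-2)^2+y}\Big].$$

On their orthogonal complement, $B+B'$ is a projector with $n(B+B')n\le2/D$. The decomposition of two projectors into blocks of dimension at most two bounds the energy there from below by

$$1+\tfrac12\Big[u+1-\sqrt{(u-1)^2+y}\Big].$$

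This is strictly larger than the lower block eigenvalue, by the triangle inequality for $u>0$ and by inspection for $u=0$. Compactness of $[0,h]$ gives Eq. (S7) with some $g=g(h)>0$. By continuity from $u=0$, $P$ has rank one.

### Stability

Put $\kappa=\epsilon+1/h$, or $\kappa=\epsilon$ in the first step. In the next lemma and its proof, constants depend on $g$ but not otherwise on $h$.

**Lemma 3.** *For sufficiently small $\kappa$ there is a unitary $U$, generated in unit time by quasi-local terms of strength $\kappa$, such that*

$$U^\dagger HU=H^{\rm ref}+\sum_xY_x,\qquad[Y_x,P]=0,\tag{S9}$$

*with $Y_x$ quasi-local at $x$ with strength $\kappa$. The operator $UPU^\dagger$ projects onto the lowest levels of $H$. These form a band of width at most $C\kappa$, with a gap at least $g/2$ above it.*

The proof adapts Refs. [12,17] to allow for the terms $v_p$ and for finitely many points where Lemma 1(a) is unavailable.

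*Proof.* Let $H_\lambda=H^{\rm ref}+\lambda V'$. Suppose the gap above the lowest $\operatorname{rank}P$ levels is at least $g/2$ on $[0,\lambda]$. Choose a real even function $w$ with $\int w=1$, with Fourier transform supported in $[-g/2,g/2]$, and with $|w|,|w'|\le f(|t|)$. A Gevrey bump in frequency has these properties. With $O(t)$ evolved under $H_\lambda$, define

$$\mathcal F(O)=\int dt\,w(t)O(t),\qquad\mathcal I(O)=\int dt\,w(t)\int_0^tdt'\,O(t').$$

The quasi-adiabatic flow [18] is $\partial_\lambda U=iKU$ with $K=\mathcal I(V')$. Since $i[H_\lambda,K]=\mathcal F(V')-V'$,

$$\partial_\lambda(U^\dagger H_\lambda U)=U^\dagger\mathcal F(V')U .$$

Every $\mathcal F(O)$ commutes with the band projector of $H_\lambda$. The band projector of $U^\dagger H_\lambda U$ therefore stays equal to $P$. Integrating gives Eq. (S9), where $Y_x$ is the integral of $U^\dagger\mathcal F(V_x')U$ and $V'_x$ is the part of $V'$ at $x$.

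By (L1), $\mathcal F(V_x)$ and $\mathcal I(V_x)$ are quasi-local with strength $\epsilon$. For $v_p$, write Eq. (S8) as $i[H_\lambda,s_p]-i[H_\lambda-H_{\rm f},s_p]$. The second term is local and has norm at most $C/h$. For the first, use

$$\mathcal F(i[H_\lambda,s])=-\int dt\,w'(t)s(t),\qquad\mathcal I(i[H_\lambda,s])=\mathcal F(s)-s .$$

All terms of $K$ thus have strength $\kappa$, and by (L2) so does $Y_x$.

Let $\Sigma$ consist of the six corners of the ring and the ends of the slits, or $p_0$ and $p_M$ in the first step. It has at most ten points. For small $c$, a ball around $x$ of radius between $3$ and $c\operatorname{dist}(x,\Sigma)$ avoids the tip terms. It either misses the slits or is crossed completely by one straight piece of one slit, far from the sample boundary. It is therefore good.

Put $m=\lfloor c\operatorname{dist}(x,\Sigma)\rfloor-3$ and $P^{(r)}=P_{b(x,r+3)}$ for $0\le r\le m$. Let $Z=Y_x-c_x$ with $c_x=\operatorname{tr}(PY_x)/\operatorname{tr}P$, and let $O$ approximate $Z$ in $b(x,r)$. Lemma 1(a) for $O$ gives $\|POP\|\le\kappa f(r)$. The same lemma for $O^\dagger O$ gives $\|OP^{(r)}\|=\|OP\|$. Since $ZP=PZP$, we conclude that

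$$\|ZP^{(r)}\|\le\kappa f(r),\qquad0\le r\le m .$$

Resolve $1-P^{(m)}$ into the orthogonal projectors $\Delta_0=1-P^{(0)}$ and $\Delta_r=P^{(r-1)}-P^{(r)}$. Then $\|\Delta_rZ\Delta_{r'}\|\le\kappa f(\max(r,r'))$, and $2ab\le a^2+b^2$ yields

$$\pm Z\le\kappa\sum_{r=0}^mf(r)\Delta_r+\kappa f(m).$$

For the boundedly many $x$ with $m<0$, we use $\|Z\|\le C\kappa$ instead.

Each $\Delta_r$ is bounded by the sum of $1-\pi_j$ over the factors of $P^{(r)}$. Also $\sum_xf(m)\le C$, because $\Sigma$ has at most ten points. Summing over $x$ and using Eq. (S7),

$$\pm\sum_x(Y_x-c_x)\le C\kappa\,(H^{\rm ref}+1).$$

For small $\kappa$, the band thus has width at most $C\kappa$ and the gap is at least $3g/4$. By continuity, the assumed bound $g/2$ extends to $\lambda=1$. ∎

We choose $h_0$ so that the lemma applies with $g=1/D$, and then $\epsilon_0$ so that it also applies with $g(h)$. This proves part (i) of the theorem.

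## C. Time evolution

Let $H_k$ be the Hamiltonian after step $k$, with $H_0$ the initial one. Let $U_k$ be its unitary from Lemma 3, constructed with $g=1/D$ and the same $w$ for all $k$. The initial state is $U_0\Omega$. If $\mathcal U_k$ is the propagator of step $k+1$, we define

$$\mathcal S_k=U_{k+1}^\dagger\mathcal U_kU_k .$$

### Leakage

We use Nenciu's adiabatic theorem [19] in the following form. Suppose that $\|\partial_s^jH\|\le C_1^j(j!)^{1/\alpha}$ for $j\ge1$, and that these derivatives vanish at $s=0,1$. Suppose a band of bounded width, with projector $\mathcal P(s)$, is separated from the rest of the spectrum by a fixed gap. Then the propagator of $H(t/\tau)$ obeys

$$\|\mathcal U\mathcal P(0)-\mathcal P(1)\mathcal U\|\le Ce^{-c\tau^\alpha}.$$

The estimate uses only the derivatives of $H$ and the resolvent on a contour around the band, so it is independent of the system size. Reference [7] gives explicit constants for a single level.

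Only two fields change in each step, and Eq. (2) has the required regularity. With $\eta_1=Ce^{-c\tau^\alpha}$, we obtain

$$\|\mathcal S_kP_k-P_{k+1}\mathcal S_k\|\le\eta_1\quad(k\ge1),\qquad\|(1-P_1)\mathcal S_0\Omega\|\le\eta_1 .\tag{S10}$$

The second bound uses that the ground state of $H_1$ belongs to its lowest band.

### Motion within the band

Write

$$\mathcal S_k=G_k\,e^{-i\tau U_k^\dagger H_kU_k},\qquad G_k=(U_{k+1}^\dagger U_k)(U_k^\dagger W_kU_k),\qquad W_k=\mathcal U_ke^{iH_k\tau}.$$

We first show that $G_k$ lies within $f(R)$ of an operator supported in the two balls of radius $\beta R$ around the tips.

The unitary $W_k$ is generated by the two changing field terms, evolved under $H_k$ for times at most $\tau$. For $\tau\le cR$, (L1) and (L2) localize the second factor of $G_k$. The first factor is generated, as $\lambda$ runs from $0$ to $1$, by $U_{k+1}^\dagger(K_k-K_{k+1})U_{k+1}$. The two interpolations $H_\lambda$, and the two perturbations $V'$, differ only by bounded terms at the tips. By (L1), the contribution of plaquette $x$ to $K_k-K_{k+1}$ is quasi-local at $x$ and has norm at most $f(\operatorname{dist}(x,\text{tips}))$. Then (L2) localizes the first factor as well.

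Next, on the range of $P_k$, the operator $U_k^\dagger H_kU_k$ equals $\sum_xP_kY_xP_k$ up to a constant. We replace each $Y_x$ by a Hermitian approximation in the ball of radius

$$r_x=\beta\max\{R,\operatorname{dist}(x,\text{ring})\}.$$

The total error is $\sum_xf(r_x)\le f(R)$, uniformly in $L$. For $\tau\le cR$, all these truncation errors can be absorbed into $\eta_1$.

*Short slits, $k<k_*$.* Each truncated $Y_x$ either lies in a good ball away from the slits or satisfies the hypothesis of Lemma 2(a). Since $\Omega_k\propto F_k\Omega$, the vector $\Omega_k$ is an eigenvector of the truncated band Hamiltonian. For the truncated $G_k$, Lemma 2(a) also shows that $P_{k+1}G_k\Omega_k$ is a multiple of $\Omega_{k+1}$. With Eq. (S10) and unitarity, there is a phase $\vartheta_k$ such that

$$\|\mathcal S_k\Omega_k-e^{i\vartheta_k}\Omega_{k+1}\|\le C\eta_1 .\tag{S11}$$

*Long slits, $k\ge k_*$.* By Lemma 2(b), the truncated band Hamiltonian commutes with $Q_a^k$. Furthermore,

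$$P_{k+1}G_kP_k=J_k\,\big(D\,P_kn_{e_{k+1}}n_{e_{M+k+1}}G_kP_k\big).$$

After truncation, the bracket commutes with $Q_a^k$ by the same lemma. Using $Q_a^{k+1}J_k=J_kQ_a^k$ and Eq. (S10), we find

$$\|Q_a^{k+1}\mathcal S_k-\mathcal S_kQ_a^k\|\le C\eta_1 .\tag{S12}$$

We now add the errors in Eqs. (S11) and (S12) over the fewer than $3R$ steps, and apply Lemma 2(c) at $k=k_*$. Abbreviate $U=U_{M-1}$, $P=P_{M-1}$ and $Q_a=Q_a^{M-1}$. The final state lies within $CR\eta_1$ of $U\Phi$, for a unit vector $\Phi$ with

$$P\Phi=\Phi,\qquad\langle\Phi|Q_a|\Phi\rangle=q_a .\tag{S13}$$

## D. Readout and lower bound

### Final state

Let $\hat{\mathrm C}_1$ and $\hat{\mathrm C}_2$ be the balls of radius $\beta R$ around $p_0$ and $p_M$. For $O_i$ supported in $\hat{\mathrm C}_i$, Lemmas 1(b) and 2(b) give

$$PO_iP=\sum_a\operatorname{tr}\big(\hat\sigma_a^{(i)}O_i\big)\,Q_a .$$

Here $\hat\sigma_a^{(i)}$ is a state in which the opening has label $a$ with certainty. By Eqs. (S4) and (S13), the reduced state of $\Phi$ on the two balls is exactly $\sum_aq_a\hat\sigma_a^{(1)}\otimes\hat\sigma_a^{(2)}$.

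Take $\ell\le\beta R/2$. By (L2), the action of $U$ on any observable of $\mathrm C_1\cup\mathrm C_2$ agrees, up to a relative error $f(R)$, with that of a product $\hat U_1\otimes\hat U_2$ supported in the two balls. Let $\sigma_a^{(i)}$ be the restriction of $\hat U_i\hat\sigma_a^{(i)}\hat U_i^\dagger$ to $\mathrm C_i$. This proves Eq. (4).

Define $E_a^{(i)}$ as the normalized partial trace of $\hat U_in^a\hat U_i^\dagger$ over the complement of $\mathrm C_i$, where $n^a$ acts on the opening. These operators are positive and sum to one. By (L2), they differ from $\hat U_in^a\hat U_i^\dagger$ by at most $f(\ell)$. This completes part (ii).

The generator of $U$ has strength $\epsilon+1/h$, with constants independent of $h$. Hence $\|U^\dagger n_e^aU-n_e^a\|\le C'(\epsilon+1/h)$, and part (iii) follows from Eq. (S13) and Lemma 1(c). ∎

### Mutual information

The ideal state in Eq. (4) arises from a shared classical label by local channels, so its mutual information is at most the value (6). Measuring $E_a^{(i)}$ recovers the label with error $f(\ell)$, so data processing bounds the mutual information from below by that value minus $f(\ell)$. For small $\eta$, the Fannes inequality shows that the actual state changes the result by at most $C\eta(\ell^2+\log\eta^{-1})$. The choices (5) make both errors smaller than $\delta/2$.

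### Estimating $D$

Let $\zeta\le1/(8D)$. Suppose a tomographic estimate $\hat\rho$ lies within $\zeta$ in trace norm of the ideal state, and that the measurements $E_a^{(i)}$ have error at most $\zeta$. For tests $0\le\Lambda_i\le1$ on $\mathrm C_i$, define

$$p_{\ne}=\operatorname{tr}\hat\rho\,\big[\Lambda_1\otimes(1-\Lambda_2)+(1-\Lambda_1)\otimes\Lambda_2\big].$$

Let $\hat q$ be the minimum of $\operatorname{tr}\hat\rho\Lambda_1$ subject to $p_{\ne}\le3\zeta$ and $\operatorname{tr}\hat\rho\Lambda_1\ge6\zeta$.

The tests $\Lambda_i=E_0^{(i)}$ are feasible and give $\hat q\le1/D+2\zeta$. Conversely, take any feasible pair and put $x_a=\operatorname{tr}\Lambda_1\sigma_a^{(1)}$. In the ideal state the tests disagree with probability at least $\sum_aq_a\min(x_a,1-x_a)$, so this sum is at most $4\zeta$. Therefore $\operatorname{tr}\hat\rho\Lambda_1$ lies within $5\zeta$ of $\sum_{a:\,x_a>1/2}q_a$. The second constraint forces this sum to be nonempty, and every $q_a$ is at least $1/D$. Thus

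$$|\hat q-1/D|\le5\zeta ,$$

and $-\log\hat q$ estimates $S_{\rm topo}$ with error $O(D\zeta)$.

### Lower bound on the time

Let $O_i$ act on $\mathrm C_i$ and have unit norm, with $\ell$ fixed. For $T\le c'd$ and small $c'$, (L1) and (L2) show that $U_0^\dagger O_i(T)U_0$ lies within $f(R)$ of an operator supported in a ball of radius $3R/4$ around $p_0$ or $p_M$, respectively. These two balls are $R/2$ apart. Since $P_0$ has rank one, Eq. (S4) implies that expectation values of such operators factorize in $\Omega$. All connected correlations between $\mathrm C_1$ and $\mathrm C_2$ are therefore at most $f(R)$. The two regions have fixed dimension, so their mutual information tends to zero. ∎
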